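\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}

\title{Consistent Learners: The Power of a Few Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a learner must reveal about its training sample in order to fit it, as measured by conditional mutual information (CMI). Steinke and Zakynthinou [COLT 2020] showed that CMI $d\log n+2$ suffices for $n$ examples and a class of VC dimension $d$, and conjectured that $O(d)$ is possible. For proper learners the logarithm cannot be removed. For general learners, it has remained the best known bound.

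We give a consistent learner with CMI $O(d(\log\log\frac nd)^2)$, and another with CMI $O(d\,(d^*\log^* n)^3)$, where $d^*$ is the dual VC dimension. For each fixed class, the conjecture therefore holds up to a factor of $O((\log^* n)^3)$. We do not prove it in full. We also show that CMI $\Omega(d)$ can be necessary even for constant accuracy, however large the sample. Our proofs treat CMI as a two-sided Game of Googol, and the lower bound uses a Ramsey lemma of Nuti and Vondr\'ak.
\end{abstract}

\section{Introduction}

A learner receives a sample of $n$ labeled examples $(x,y)$, with $y\in\{0,1\}$, and outputs a classifier. The sample is \emph{realizable} by a class $\cH$ if some member of $\cH$ labels it correctly. The learner is \emph{consistent} if it makes no errors on any realizable sample, and \emph{proper} if its output always lies in $\cH$.

Steinke and Zakynthinou \cite{SZa} proposed to explain generalization by how little the output reveals about the sample. Their measure can be described as a game:
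\begin{itemize}
\item \emph{The two-sided learning game:} A deck has $n$ cards, each with a labeled example on both faces. Independent fair coins $S=(S_1,\dots,S_n)$ decide which faces are down. The learner receives the face-down examples and publishes a classifier $h$. Its \emph{CMI} is the supremum, over all decks, of the mutual information $I(h;S)$.
\end{itemize}
On a realizable distribution, a consistent learner has expected risk at most $\mathrm{CMI}/(n\log2)$ \cite{SZa}. The optimal risk is of order $d/n$, where $d$ is the VC dimension. This leads to the realizable part of an open problem posed at COLT 2020 \cite{SZb}:
\begin{itemize}
\item \emph{The information complexity of VC learning:} Does every class of VC dimension $d$ have a learner with CMI $O(d)$ and empirical error $O(d/n)$ on realizable samples?
\end{itemize}

The bound $d\log n+2$ was proved in \cite{SZa}. Haghifam et al.\ \cite{HDMRa,HDMRb} showed that the answer is no for proper learners, and obtained CMI $O(k)$ for classes with a stable compression scheme of size $k$. Hanneke and Wang \cite{HW} recently obtained $O(d)$ for the \emph{evaluated} CMI. That quantity counts only the information in the losses of $h$ on the deck, and does not bound the information in $h$ itself. As far as we know, no general bound on the CMI of order $o(\log n)$ was available, even for fixed $d$.

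The same deck appears in optimal stopping as the two-sided Game of Googol of Correa et al.\ \cite{CCES}. Nuti and Vondr\'ak \cite{NV} analyzed that game by comparing it with a deck whose faces are not paired. They removed the pairs one at a time, and showed that the pairing hardly matters when no single card is likely to be important. For a matching impossibility result in adversarial order, they used Ramsey's theorem to make an arbitrary algorithm depend only on counts. We use their Ramsey lemma for our lower bound, and a similar one-at-a-time argument for Lemma~\ref{lem:unpair}.

\subsection{Our contributions}

Our first result keeps the linear dependence on $d$ and improves the dependence on $n$ exponentially.

\begin{theorem}\label{thm:loglog}
For every class of VC dimension $d\ge1$ and every $n\ge16d$, there is a consistent randomized learner with CMI $O(d(\log\log\frac nd)^2)$.
\end{theorem}

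The learner marks random cards at several rates, and lets an example matter at a higher rate each time it is misclassified. The analysis rests on a bound that loosely resembles the ``no-superstars'' principle of \cite{NV}: information about cards that are marked with probability $1/u$ is worth only an $O(1/\log u)$ fraction as much information about the coins.

Let $d^*$ be the VC dimension of the dual class, or $1$ if that is zero. It satisfies $d^*<2^{d+1}$ and $d<2^{d^*+1}$ \cite{Assouad}.

\begin{theorem}\label{thm:logstar}
For every class of VC dimension $d\ge1$ and every $n\ge2$, there is a consistent randomized learner with CMI $O(d\,(d^*\log^*n)^3)$.
\end{theorem}

The main step is a lemma about choosing a few face-down examples according to how well they fit the others, while revealing little else. Its proof separates the cards one at a time, in the manner of \cite[Lemma 2]{NV}.

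Both learners output majority votes, and we make no claim about their running time. Neither theorem reaches $O(d)$, and whether the remaining factor can be removed stays open.

One might hope that the CMI tends to zero as $n$ grows if we ask only for constant accuracy. Our last result rules this out.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a class of VC dimension $d$ with the following property. For every $n\ge10d$, every learner, proper or not, whose expected empirical error is at most $1/10$ on all realizable samples has CMI at least $d/100$.
\end{theorem}

This is tight up to the constant, since fitting $O(d)$ random examples achieves that accuracy and reveals only $O(d)$ coins. The proof starts from the Ramsey lemma of \cite{NV}. Ramsey arguments were earlier applied to thresholds for private learning \cite{ALMM} and for PAC-Bayes bounds \cite{LM}.

Several other ingredients are borrowed. Choosing the first consistent hypothesis in a well-ordering is from \cite{SZa}, and voting over hypotheses trained on earlier mistakes goes back to Schapire \cite{Schapire}. Lemma~\ref{lem:thin} is a strong data processing inequality, tensorized as in \cite{AG}. Section~\ref{sec:logstar} uses the minimax argument of Moran and Yehudayoff \cite{MY}, the exponential mechanism \cite{MT}, and the sprinkling argument of Bollob\'as and Thomason \cite{BT}.

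\subsection{Organization}
Section~\ref{sec:deck} describes the scheme shared by both learners. Sections~\ref{sec:loglog} and~\ref{sec:logstar} prove Theorems~\ref{thm:loglog} and~\ref{thm:logstar}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{The marked deck}\label{sec:deck}

Fix a deck and a well-ordering of $\cH$. We regard its $2n$ faces as distinct even if they carry equal examples. Logarithms are natural, $\Ent$ denotes entropy, and all implied constants are absolute.

\paragraph{The marking scheme.}
Fix integers $u_1,\dots,u_L$ with $u_L\ge2$ and $u_r\ge2u_{r+1}$. For each $r\le L$, give each card a \emph{mark of level $r$} with probability $1/u_r$, all independently. Every card also has a mark of level $L+1$. Let $M_r$ be the set of face-down faces of the cards with a mark of level $r$.

If the sample is not realizable, output the zero function. Otherwise construct $R=2L+1$ \emph{voters} $g_1,\dots,g_R$ in turn and output their majority. Let $e_t(z)$ count the voters among $g_1,\dots,g_{t-1}$ that misclassify the face $z$, and put
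\[
F_{t,r}=\{z\in M_r: e_t(z)=r-1\}.
\]
The voter $g_t$ will be accurate on each $F_{t,r}$, and make no errors on $F_{t,L+1}$. Thus no example of the sample is misclassified more than $L$ times, and the learner is consistent.

\medskip
We now set up the analysis. Let $X_i$ consist of the coin and the marks of card $i$, and let $X=(X_1,\dots,X_n)$. Let $T_r$ record all marks of levels at most $r$, together with the coins of the cards that have such a mark. Write $T_{r,i}$ for its part about card $i$. The records $T_0$ and $T_{-1}$ are empty.

Each learner will have a finite-valued \emph{transcript} $W$ that determines its voters, with $W=\bot$ on unrealizable samples. It suffices to bound $I(W;S)$.

\begin{lemma}\label{lem:thin}
Let $I_r=I(W;X\mid T_{r-1})$. Then
\[
I(W;S)\le O\Big(\sum_{r=1}^L\frac{I_r}{\log u_r}\Big)+4I_{L+1}.
\]
\end{lemma}

\begin{proof}
We begin with one variable. Let $\xi\in\{-1,0,1\}$ be symmetric under a law $\mu$, and nonzero with probability at most $1/u$. For $0<\lambda\le\frac12\log u$,
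\[
\log\E_\mu e^{\lambda\xi}\le\frac{\cosh\lambda-1}{u}\le\frac{\lambda^2}{2\sqrt u}.
\]
If $\mathrm{KL}(\nu\|\mu)=D$, the Donsker--Varadhan inequality gives $|\E_\nu\xi|\le D/\lambda+\lambda/(2\sqrt u)$. Taking $\lambda=\min\{u^{1/4}\sqrt{2D},\frac12\log u\}$ yields
\begin{equation}\label{eq:one}
|\E_\nu\xi|\le\frac{2D}{\log u}+u^{-1/4}\sqrt{2D}.
\end{equation}

Next, let $V_i=(W,X_1,\dots,X_{i-1})$, $\sigma_i=2S_i-1$ and $\delta_i=\E[\sigma_i\mid V_i]$. A coin of bias $\delta$ has divergence at most $\delta^2$ from a fair coin. By the chain rule and independence of the coins,
\[
I(W;S)\le\sum_iI(S_i;V_i)\le\sum_i\E\delta_i^2.
\]

Fix $i$. Write $\sigma_i=\sum_{r=1}^{L+1}\xi_r$, where $\xi_r=\sigma_i$ if the lowest mark of card $i$ has level $r$, and $\xi_r=0$ otherwise. Consider the divergence of the law of $X_i$ given $(V_i,T_{r-1,i})$ from its law given $T_{r-1,i}$. Let $D_{i,r}$ be the conditional expectation of this divergence given $V_i$.

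Given $T_{r-1,i}$, the variable $\xi_r$ is symmetric, and for $r\le L$ it is nonzero with probability at most $1/u_r$. Apply \eqref{eq:one} for $r\le L$ and Pinsker's inequality for $r=L+1$. Averaging with Jensen's inequality gives $|\delta_i|\le\alpha+\beta+\gamma$, where
\[
\alpha=\sum_{r\le L}\frac{2D_{i,r}}{\log u_r},\qquad
\beta=\sum_{r\le L}u_r^{-1/4}\sqrt{2D_{i,r}},\qquad
\gamma=\sqrt{2D_{i,L+1}}.
\]
Since $|\delta_i|\le1$, we have $\delta_i^2\le\alpha+\frac12\delta_i^2+\frac12(\beta+\gamma)^2$. Hence $\delta_i^2\le2\alpha+2\beta^2+2\gamma^2$. By Cauchy--Schwarz, $\beta^2\le\alpha\sum_r u_r^{-1/2}\log u_r=O(\alpha)$.

Finally, independence of the cards and the chain rule give
\[
\sum_i\E D_{i,r}=\sum_iI(X_i;W\mid X_{<i},T_{r-1,i})\le\sum_iI(X_i;W\mid X_{<i},T_{r-1})=I_r.\qedhere
\]
\end{proof}

\paragraph{Fact 1.} Suppose that for each value $w$ of $W$ we have a random variable $Y_w$ with $\E e^{Y_w}\le1$. Then $\E Y_W\le\Ent(W)$. Indeed, with $p(w)=\Pr[W=w]$, Jensen's inequality gives $\E[Y_W+\log p(W)]\le\log\sum_wp(w)\E e^{Y_w}\le0$.

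\medskip
Call a random set of faces \emph{dealt} if the cards contribute to it independently, and each contributes at most one face. Given $T_{r-1}$, the set $M_r$ is dealt. It contains each face with probability at least $1/(2u_r)$, unless $T_{r-1}$ shows that this face is up.

Let $B_{t,r}$ be the set of faces $z$ with $e_t(z)\ge r$ that $T_{r-1}$ does not show to be up. These sets grow with $t$. Put $B_r=B_{R+1,r}$, so that $B_0$ contains all $2n$ faces. When $W=\bot$, let $B_r$ be empty for $r\ge1$.

\begin{lemma}\label{lem:size}
For $1\le r\le L$ and any random variable $\Omega$ independent of $X$,
\[
\E|B_r|\le4u_r\big(\Ent(W\mid T_{r-1},\Omega)+\E|B_r\cap M_r|\big).
\]
\end{lemma}

\begin{proof}
Condition on $T_{r-1}$ and $\Omega$. Each value $w$ then determines a value $B$ of $B_r$. Multiplying over the cards,
\[
\E e^{-|B\cap M_r|}\le\exp\big(-(1-1/e)|B|/(2u_r)\big)\le\exp\big(-|B|/(4u_r)\big).
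\]
Apply Fact 1 with $Y_w=|B|/(4u_r)-|B\cap M_r|$, and average.
\end{proof}

\section{The doubly logarithmic bound}\label{sec:loglog}

In this section we prove Theorem~\ref{thm:loglog}. Let $L$ be the least integer with $2^{2^L}\ge n/d$, and put $u_r=2^{2^{L-r}}$ for $0\le r\le L$.

\paragraph{The first-consistent voter.}
Let $g_t$ be the first member of $\cH$ that is correct on $F_{t,1}\cup\dots\cup F_{t,L+1}$.

\medskip
The transcript is $W=(g_1,\dots,g_R)$. Write $H_r=\Ent(W\mid T_r)$.

\begin{lemma}\label{lem:entropy}
For $0\le r\le L$, we have $H_r\le10Rd\log(Ru_r)$.
\end{lemma}

\begin{proof}
Given $T_r$ and the earlier voters, the sets $F_{t,1},\dots,F_{t,r}$ are known. The remaining constraints on $g_t$ form a subset of the known set $B_{t,r}$. Among the hypotheses that satisfy the known constraints, $g_t$ is therefore the first one with its own labeling of $B_{t,r}$. By the Sauer--Shelah lemma, it has at most $(e(1+|B_{t,r}|/d))^d$ possible values. Adding one bit for realizability and applying Jensen's inequality,
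\[
H_r\le\log2+Rd\log\big(e(1+\E|B_r|/d)\big).
\]
Since $|B_0|=2n\le2du_0$, this proves the lemma for $r=0$.

Let $r\ge1$. A face in $M_r$ with $r-1$ errors is a constraint in every later round, so $B_r\cap M_r=\varnothing$. Lemma~\ref{lem:size} gives $\E|B_r|\le4u_rH_{r-1}$. Put $x=Ru_r\ge6$. As $u_{r-1}=u_r^2$, induction gives $H_{r-1}\le20Rd\log x\le10Rdx$. Thus
\[
\frac{H_r}{Rd}\le2+\log(1+40x^2)\le10\log x.\qedhere
\]
\end{proof}

We have $I_r\le H_{r-1}$, $\log u_{r-1}=2\log u_r$, and $\sum_r1/\log u_r=O(1)$. Lemmas~\ref{lem:thin} and~\ref{lem:entropy} now give
\[
I(W;S)=O\Big(Rd\sum_{r=1}^L\Big(1+\frac{\log R}{\log u_r}\Big)+Rd\log R\Big)=O(dL^2).
\]
Since $L=O(\log\log\frac nd)$, Theorem~\ref{thm:loglog} follows.

\section{The iterated logarithm bound}\label{sec:logstar}

In Section~\ref{sec:loglog}, each level reduces the number of troublesome faces to roughly its square root. To prove Theorem~\ref{thm:logstar}, we make each level reduce it to a power of its logarithm.

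\subsection{Selecting a few faces}

The following lemma is a case of negative association \cite{JP}. We prove it by separating one card at a time.

\begin{lemma}\label{lem:unpair}
Let $M$ be a dealt set, and let $M'$ be the dealt set in which every face is $s$ times less likely, for a positive integer $s$. If a family $\mathcal D$ is closed under taking subsets, then $\Pr[M\in\mathcal D]\le\Pr[M'\in\mathcal D]^s$.
\end{lemma}

\begin{proof}
Send each face of $M$ to one of $s$ piles, independently and uniformly. Each pile is distributed as $M'$, and if $M\in\mathcal D$ then all piles are in $\mathcal D$.

Replace one card by $s$ independent copies, one for each pile, keeping its distribution within each pile. We claim that the probability that all piles are in $\mathcal D$ does not decrease. Condition on the other cards. If some pile is already outside $\mathcal D$, both probabilities are zero. Otherwise let $a_j$ be the probability that the card takes pile $j$ out of $\mathcal D$. The probability changes from $1-\sum_ja_j$ to $\prod_j(1-a_j)$, which is at least as large. Once every card has been replaced, the piles are independent.
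\end{proof}

A \emph{selection problem} with integer parameters $u$ and $\kappa\ge1$ consists of a dealt set $M$ and a finite set $\cO$ of \emph{options}. Each option $o$ has two fixed sets of faces:
\begin{itemize}
\item a set $a(o)$ of at most $\kappa$ \emph{anchors}, which lie on distinct cards and each belong to $M$ with probability at least $1/(2u)$;
\item an arbitrary set $D(o)$, which defines the \emph{loss} $\ell(o)=|D(o)\cap M|$.
\end{itemize}
An option is \emph{admissible} if $a(o)\subseteq M$ and $\ell(o)\le u^{20}$. Let $Q_M$ be the distribution on admissible options proportional to $\exp(-\ell(o)/u^{16})$.

\begin{lemma}\label{lem:select}
Suppose $u$ exceeds a large absolute constant and $|\cO|\le e^{u^3}$. There are a distribution $P$ on $\cO$, not depending on the outcome of $M$, and an event $\mathcal E$ of probability at least $1-e^{-u^{10}}$, with the following property. If $\mathcal E$ occurs and some admissible option has loss zero, then $Q_M(o)\le u^{O(\kappa)}P(o)$ for all $o$.
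\end{lemma}

\begin{proof}
Put $\mu_o=\E\ell(o)$ and $w_o=\exp(-\mu_o/u^{16})$. For a set $U$ of faces, let $Z(U)=\sum_{o:\,a(o)\subseteq U}w_o$.

We first replace the losses by their means. Let $\mathcal E_1$ be the event that $|\ell(o)-\mu_o|\le u^{16}$ whenever $\mu_o\le2u^{20}$, and $\ell(o)>u^{20}$ whenever $\mu_o>2u^{20}$. Each loss is a sum of independent indicators, one per card. By Bernstein's inequality and a union bound, $\mathcal E_1$ fails with probability at most $2e^{u^3-u^{12}/5}$.

Suppose $\mathcal E_1$ holds and an admissible option has loss zero. For every admissible option, $\exp(-\ell(o)/u^{16})$ is within a factor $e$ of $w_o$. In particular $Z(M)\ge1/e$. An inadmissible option with $a(o)\subseteq M$ has $w_o\le e^{1-u^4}$, so such options contribute less than half of $Z(M)$. Therefore
\begin{equation}\label{eq:means}
Q_M(o)\le2e^2w_o/Z(M),\qquad 1/e\le Z(M)\le e^{u^3}.
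\end{equation}

It remains to control $Z(M)$, which need not be concentrated. Let $s=u^{12}$, and let $M'$ be as in Lemma~\ref{lem:unpair}. For an integer $0\le j\le u^3$, call $o$ \emph{$j$-light} if
\[
\Pr[Z(M')\le e^j\mid a(o)\subseteq M']\ge\tfrac12.
\]
The light options have small total weight, because
\begin{equation}\label{eq:light}
1\ge\E\sum_{o:\,a(o)\subseteq M'}\frac{w_o}{Z(M')}\ge\frac{(2us)^{-\kappa}}{2e^j}\sum_{o\ j\text{-light}}w_o.
\end{equation}
If $o$ is not $j$-light, apply Lemma~\ref{lem:unpair} to the cards that carry no anchor of $o$, with $\mathcal D=\{U:Z(U\cup a(o))\le e^j\}$. This gives
\[
\Pr[a(o)\subseteq M\text{ and }Z(M)\le e^j]\le2^{-s}.
\]
Let $\mathcal E_2$ be the event that this happens for no such pair $(o,j)$. It fails with probability at most $(u^3+1)e^{u^3}2^{-s}$. Hence $\mathcal E=\mathcal E_1\cap\mathcal E_2$ has the required probability.

Define $\tilde P(o)=\sum_{j:\,o\text{ is }j\text{-light}}w_oe^{-j}$. By \eqref{eq:light}, its total mass is at most $2(u^3+1)(2us)^\kappa=u^{O(\kappa)}$. Let $P$ be its normalization, or any distribution if $\tilde P=0$.

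Under the hypotheses of the lemma, let $j\ge0$ be least with $Z(M)\le e^j$. Then $Z(M)\ge e^{j-1}$, and by $\mathcal E_2$ every admissible option is $j$-light. Now \eqref{eq:means} gives $Q_M(o)\le2e^3\tilde P(o)$.
\end{proof}

\subsection{The learner}

We use the following form of uniform convergence \cite{DL}.

\paragraph{Fact 2.} Take $m$ independent draws from a distribution, and a family of sets of VC dimension at most $v$, where $v\ge1$. The largest difference between the empirical and true probability of a set in the family has expectation $O(\sqrt{v/m})$.

\medskip
Choose $k=O(d)$ and $K=O(d^*)$ so that this expectation is at most $1/20$ in two cases: for $k$ random examples tested by the members of $\cH$, and for $K$ random members of $\cH$ tested by all examples. Let $L=\log^*n$, and let $G=c\,kK^2(L+1)R$ for a large absolute integer $c$. Put
\[
u_L=G,\qquad u_{r-1}=2^{u_r}\quad(1\le r\le L).
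\]
Then $u_0\ge n$.

\paragraph{The nested voter.}
Fix a round $t$. A \emph{context} is a set of faces. An \emph{option} is a sequence $o=(C_1,\dots,C_K)$ of lists with $k$ slots each, where a slot holds a face or is blank. Its anchors are the faces it holds.

We define distributions $A_r(C)$ on $\cH$ for all contexts $C$. Let $A_0(C)$ be concentrated on the first hypothesis that is correct on $C$, or on the first member of $\cH$ if there is none. For $1\le r\le L+1$, put
\[
A_r(C,o)=\frac1K\sum_{j=1}^KA_{r-1}(C\cup C_j).
\]
Let $D(o)$ be the set of faces $z$ with $e_t(z)=r-1$ on which $A_r(C,o)$ errs with probability more than $1/10$, and let $\ell(o)=|D(o)\cap M_r|$. Choose one option $o$ with anchors in $F_{t,r}$, as follows, and set $A_r(C)=A_r(C,o)$.
\begin{itemize}
\item For $r\le L$, draw $o$ among the options of loss at most $u_r^{20}$, with probability proportional to $\exp(-\ell(o)/u_r^{16})$. Use independent randomness for each triple $(t,r,C)$.
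\item For $r=L+1$, take an option of loss zero.
\end{itemize}
If no suitable option exists, use the blank one. The learner only needs contexts made of face-down faces. The other contexts are defined for the analysis.

The distribution $A_{L+1}(\varnothing)$ is the law of the hypothesis at the end of a uniformly random \emph{path} in $[K]^{L+1}$. By Fact 2, there are $K$ paths whose hypotheses reproduce its error probability on every example to within $1/20$. Let $g_t$ be the majority vote of such $K$ hypotheses, with ties broken to $0$.

\begin{lemma}\label{lem:voter}
Suppose the sample is realizable. For every face-down context and every level $r\ge1$, some option with anchors in $F_{t,r}$ has loss zero. The voter $g_t$ makes no errors on $F_{t,L+1}$, and at most $3u_r^{20}$ errors on $F_{t,r}$ for $r\le L$.
\end{lemma}

\begin{proof}
By induction on $r$, if $C$ is face-down then $A_r(C)$ is supported on hypotheses correct on $C$. The first assertion is trivial if $F_{t,r}$ is empty. Otherwise we follow \cite{MY}.

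For any distribution on $F_{t,r}$, draw a list $C'$ of $k$ faces from it. By Fact 2, a hypothesis from $A_{r-1}(C\cup C')$ has expected error at most $1/20$ under that distribution. By the minimax theorem, there is a law of $C'$ for which the error probability is at most $1/20$ on every face of $F_{t,r}$. Draw $K$ independent lists from this law, and a hypothesis for each list. By Fact 2, the largest fraction of these hypotheses that err on one face of $F_{t,r}$ has expectation at most $1/10$. Averaging over the hypotheses by Jensen's inequality shows that some choice of lists has loss zero.

Let $p(z)$ be the error probability of $A_{L+1}(\varnothing)$ on $z$. If $g_t$ errs on $z$, then $p(z)\ge9/20$. On $F_{t,L+1}$ we have $p\le1/10$. For $r\le L$, the distribution $A_{L+1}(\varnothing)$ is a mixture of distributions $A_r(C)$ whose options have loss at most $u_r^{20}$. By convexity,
\[
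\sum_{z\in F_{t,r}}\big(p(z)-\tfrac1{10}\big)_+\le u_r^{20}.
\]
Each error of $g_t$ contributes at least $7/20$ to this sum.
\end{proof}

\subsection{The information in the transcript}

The transcript $W$ lists, for each round, the $K$ paths and the options along them. Let $\Omega_r$ be the randomness for all draws at levels at most $r$, and put $H_r=\Ent(W\mid T_r,\Omega_r)$.

\paragraph{Fact 3.} Given $(T_r,\Omega_r)$ and the voters of earlier rounds, the options chosen at levels at most $r$ are determined for every context. Hence $W$ is determined by the realizability bit, the paths, and its options at levels above $r$. In round $t$, the anchors of those options lie in the known set $B_{t,r}$.

\begin{lemma}\label{lem:tower}
For $0\le r\le L$, we have $\E|B_r|\le u_r^{23}$ and $H_r\le G\log(2+u_r^{23})$. For $1\le r\le L$, we have $H_{r-1}\le u_r^3$.
\end{lemma}

\begin{proof}
Encode the data in Fact 3 round by round, with each slot taking one of $1+|B_{t,r}|$ values. The total length is at most
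\[
\log2+RK(L+1)\big(\log K+kK\log(1+|B_r|)\big)\le G\log(2+|B_r|).
\]
So the bound on $H_r$ follows from the bound on $\E|B_r|$ by Jensen's inequality. It gives $H_r\le24Gu_{r+1}\le u_{r+1}^3$ for $r<L$.

We bound $\E|B_r|$ by induction, starting from $|B_0|=2n\le u_0^{23}$. A face of $B_r\cap M_r$ belonged to $F_{t,r}$ in the round $t$ of its $r$th error. Lemma~\ref{lem:voter} gives $|B_r\cap M_r|\le3Ru_r^{20}$. By Lemma~\ref{lem:size},
\[
\E|B_r|\le4u_r(u_r^3+3Ru_r^{20})\le u_r^{23}.\qedhere
\]
\end{proof}

The bound $I_r\le H_{r-1}$ is now too weak, since $H_{r-1}$ can be as large as $u_r$. The selection lemma improves it exponentially.

\begin{lemma}\label{lem:level}
For $1\le r\le L$, we have $I_r=O(G\log u_r)$.
\end{lemma}

\begin{proof}
Write $u=u_r$ and $v=u_{r-1}=2^u$. Since $\Omega_{r-1}$ is independent of $X$, we have $I_r\le I(W;X\mid T_{r-1},\Omega_{r-1})$. Condition on $(T_{r-1},\Omega_{r-1})$. We average over this conditioning when using Lemma~\ref{lem:tower}.

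Each transcript $w\ne\bot$ names at most $RK$ distinct pairs $(t,C)$ at which a level-$r$ option was drawn. For each pair, $w$ determines a selection problem with dealt set $M_r$ and $\kappa=kK$. Its options are those whose anchors lie on distinct cards, have $e_t=r-1$, and are not shown by $T_{r-1}$ to be up. There are at most $(1+|B_{t,r-1}|)^{kK}$ of them.

Call the problem \emph{small} if $|B_{t,r-1}|\le v^{50}$. It then has at most $e^{u^3}$ options, so Lemma~\ref{lem:select} applies. For a small problem, let $\bar P$ be the average of $P$ and the uniform distribution on options. For any other problem, let $\bar P$ be uniform.

We build a reference distribution $\rho$ on transcripts. Choose the realizability bit by a fair coin, and then proceed round by round:
\begin{itemize}
\item Choose the paths uniformly, and fill each slot at a level above $r$ uniformly from $B_{t,r}$ and the blank.
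\item For each distinct level-$r$ context that results, draw its option from $\bar P$.
\item Fill in the lower levels using Fact 3.
\end{itemize}

For the learner to produce $w$, each of the independent level-$r$ draws named by $w$ must return its recorded option $o$. Therefore $\Pr[W=w\mid X]\le\prod Q_{M_r}(o)$, with one factor for each pair $(t,C)$. Mutual information is at most the expected divergence from any reference distribution, so
\begin{equation}\label{eq:ref}
I_r\le\E\log\frac{\Pr[W\mid X]}{\rho(W)}\le G\,\E\log(2+|B_r|)+\E\sum_{(t,C)}\log\frac{Q_{M_r}(o)}{\bar P(o)}.
\end{equation}
The first term is $O(G\log u)$ by Lemma~\ref{lem:tower}. We split the sum into three cases.

\paragraph{Case 1:} The problem is small and its event $\mathcal E$ occurs. An option of loss zero exists by Lemma~\ref{lem:voter}, so the term is $O(kK\log u)$ by Lemma~\ref{lem:select}. These terms total $O(G\log u)$.

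\paragraph{Case 2:} The problem is small and $\mathcal E$ fails. The term is at most $2u^3$. For fixed $w$, let $\mathcal B_w$ be the event that $\mathcal E$ fails for one of its small problems. Then $\Pr[\mathcal B_w]\le Ge^{-u^{10}}\le e^{-u^9}$. Fact 1, with $Y_w=u^9\mathbf 1_{\mathcal B_w}-\log2$, gives
\[
\Pr[\mathcal B_W]\le(H_{r-1}+\log2)/u^9\le2u^{-6}.
\]
The expected total is at most $G\cdot2u^3\cdot2u^{-6}\le1$.

\paragraph{Case 3:} The problem is not small, so $|B_{r-1}|>v^{50}$. These terms total at most
\[
G\log(1+|B_{r-1}|)\le G\sqrt{|B_{r-1}|}\le G|B_{r-1}|/v^{25}.
\]
By Lemma~\ref{lem:tower}, their expected total is at most $G/v^2\le1$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:logstar}. The learner is consistent by Lemma~\ref{lem:voter}. Lemma~\ref{lem:tower} gives $I_{L+1}\le H_L=O(G\log G)$. By Lemmas~\ref{lem:thin} and~\ref{lem:level},
\[
I(W;S)=O(GL+G\log G).
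\]
Here $G=O(d(d^*L)^2)$, and $\log G=O(d^*+L)$ because $d<2^{d^*+1}$. The total is $O(d(d^*L)^3)$, as required.

\section{The constant accuracy variant}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $\cH$ consist of the functions
\[
x\mapsto|\{j:\theta_j\le x\}|\bmod2\qquad(\theta_1,\dots,\theta_d\in\mathbb N\cup\{\infty\})
\]
on $\mathbb N$. Its VC dimension is $d$. Put $b=\lceil n/(d+1)\rceil$ and $y_i=\lfloor(i-1)/b\rfloor\bmod2$. For any $x_1<\dots<x_n$, the sample $(x_i,y_i)_{i\le n}$ is realizable. Fix a learner as in the theorem, with CMI $J$.

We first make the learner depend only on counts, using the following lemma.

\begin{lemma}[{\cite[Lemma 7]{NV}}]\label{lem:ramsey}
For every $\epsilon>0$ and $n'$ there is an $N$ with the following property. Let $f(t,U)\in[0,1]$ be defined for all $t\in U\subseteq[N]$. Then there is a set $V\subseteq[N]$ of size $n'$ such that $|f(t,U)-f(t',U')|\le\epsilon$ whenever $U,U'\subseteq V$ have equal size and $t,t'$ have equal rank in them.
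\end{lemma}

Let $f(t,U)$ be the probability that $h(t)=1$, when the sample points are $U$ if $|U|=n$, and $U\setminus\{t\}$ if $|U|=n+1$. Put $f=0$ for other sizes. Apply the lemma with $n'=nm$. We obtain $V$ and numbers $p_0,\dots,p_n,r_1,\dots,r_n\in[0,1]$ such that, for samples and test points in $V$, the probability that $h(t)=1$ is:
\begin{itemize}
\item within $\epsilon$ of $r_i$, if $t=x_i$;
\item within $\epsilon$ of $p_i$, if $t$ is not a sample point and exactly $i$ sample points lie below it.
\end{itemize}
Below, $o(1)$ refers to $\epsilon\to0$ and $m\to\infty$, with $n$ fixed.

Cut $V$ into $n$ consecutive blocks of size $m$. Form a random deck by giving card $i$ two independent uniform points of block $i$, both labeled $y_i$.

\begin{claim}\label{claim:card}
In expectation over the deck, $I(h;S_i)$ is at least $\frac14(r_i-p_{i-1})^2-o(1)$, and at least $\frac12|p_i-p_{i-1}|-o(1)$.
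\end{claim}

\begin{proof}
Fix the other cards, and identify block $i$ with $[m]$. Let $P_x$ be the law of $h|_V$ when the $i$th sample point is $x$, and let $v_x=\sqrt{P_x}$, a unit vector. Divergence dominates squared Hellinger distance. So if card $i$ has faces $x$ and $x'$, then
\[
I(h;S_i)\ge\tfrac14\|v_x-v_{x'}\|^2.
\]
For $x<x'$, the event $h(x)=1$ shows that the total variation distance between $P_x$ and $P_{x'}$ is at least $|r_i-p_{i-1}|-2\epsilon$. That distance is at most $\|v_x-v_{x'}\|$, which proves the first bound.

For the second, let $\bar v$ be the average of the $v_x$, and put $e_x=v_x-\bar v$. Let $\chi_t$ be the indicator of $h(t)=1$. With products taken coordinatewise,
\[
P_x[h(t)=1]=\langle2v_x-\bar v,\ \bar v\chi_t\rangle+\langle e_x^2,\chi_t\rangle.
\]
Multiply by $1/(t-x)$ and sum over all $x\ne t$ in $[m]$. This is the usual test for triangular matrices \cite{KP}. Write $\eta=\sum_{j\le m}1/j$, so that $\sum_{x<t}1/(t-x)=m(\eta-1)$.

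The left side has absolute value at least $(|p_i-p_{i-1}|-2\epsilon)\,m(\eta-1)$. The matrix with off-diagonal entries $1/(t-x)$ has operator norm at most $\pi$, by Hilbert's inequality. Since $\|2v_x-\bar v\|\le3$ and $\|\bar v\chi_t\|\le1$, the first terms on the right contribute at most $3\pi m$ in absolute value. The second terms satisfy $0\le\langle e_x^2,\chi_t\rangle\le\|e_x\|^2$, so they contribute at most $\eta\sum_x\|e_x\|^2$ in absolute value. Dividing by $m\eta$,
\[
\frac1m\sum_x\|e_x\|^2\ge|p_i-p_{i-1}|-o(1).
\]
The claim follows because $\E\|v_x-v_{x'}\|^2=\frac2m\sum_x\|e_x\|^2$.
\end{proof}

The coins are independent, so $\sum_iI(h;S_i)\le J$ for every deck. Claim~\ref{claim:card} gives
\[
\sum_i(r_i-p_{i-1})^2\le4J+o(1),\qquad\sum_i|p_i-p_{i-1}|\le2J+o(1).
\]
Put $\tau_i=2y_i-1$. The accuracy of the learner implies $\sum_i\tau_i(r_i-\frac12)\ge0.4n-o(1)$. The partial sums of the $\tau_i$ lie in $[-b,0]$. Summation by parts and Cauchy--Schwarz now yield
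\[
0.4n\le\sum_i\tau_i\big(p_{i-1}-\tfrac12\big)+\sum_i\tau_i(r_i-p_{i-1})+o(1)\le\frac b2+2bJ+2\sqrt{nJ}+o(1).
\]
Since $n\ge10d$, we have $b\le0.6n$ and $b\le1.1n/d$. If $J<d/100$, the right side is at most $(0.3+0.022+0.064)n+o(1)$, a contradiction. This proves Theorem~\ref{thm:lower}.

\end{document}
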